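# Jet conversion photons from a falling quark spectrum: closed-form rate and an upper bound on the yield

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate analytically the spectrum of photons produced when quark jets convert in a quark-gluon plasma, with quantum statistics and hard-thermal-loop screening. For a steeply falling jet spectrum, the logarithm of the jet energy in the customary rate is replaced by an explicit function of the spectral slope. At RHIC kinematics this lowers the leading-order rate by about a factor of two. We also obtain the first finite-energy correction and the non-collinear $O(g)$ correction. Treating elastic energy loss in the same limit, we derive an upper bound on the number of conversion photons per quenched quark. The bound is independent of the radiative loss and of the geometry, and it extends to a running coupling.

## 1. Introduction

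Photons escape from a heavy ion collision essentially without rescattering, and so carry information on its earliest stages. They come from the primary parton collisions, from jet fragmentation, and from the thermal plasma and hadron gas. A fast quark crossing the plasma can also turn into a photon by Compton scattering or annihilation [1]. Bhattacharya [2] and Bhattacharya and Roy [3] evaluated this source numerically with a Fokker-Planck description of energy loss. They found that a running coupling in the drag and diffusion coefficients depletes it by a factor of 2–2.5.

Let $N(p)$ be the number of jet quarks of charge $e_q$ per unit energy. We write the production rate of photons of energy $k$ as

$$\frac{dN_\gamma}{dk\,d\tau}=\Gamma\,N(k),\qquad \Gamma=\frac{\alpha e_q^2m^2}{2k}\,\mathcal L,\qquad m^2=\frac{4\pi}{3}\alpha_sT^2. \tag{1}$$

Following Refs. [1,4], simulations with realistic hydrodynamics [5] give the photon the whole energy of the quark and use

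$$\mathcal L_\delta=\tfrac12\ln\frac{2kT}{m^2}-0.36149 . \tag{2}$$

The constant is that of the thermal photon rate [6].

The energy transfer has been retained in numerical work, with a mass regulator [2,3] or with hard-thermal-loop (HTL) propagators [7]. Ref. [3] already noticed a difference of a factor 2–3 from the approximation of Ref. [1]. Duddy et al. [8] recently computed the total rate and low moments of the analogous quark-gluon conversion, using a cutoff in place of HTL screening. Jackson and Peigné [9] derived the distribution of collisional energy loss.

In this work we fold the HTL-matched conversion rate with the jet spectrum in closed form, and show that Eq. (2) is not the leading-order result for a jet spectrum. We then bound the integrated yield by the quenching of the quarks. To our knowledge the main results, Eqs. (10), (12), (13), (16) and (25), are new. Medium-induced bremsstrahlung is a separate source and is not treated.

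Section 2 contains the derivations, Section 3 their consequences, and Section 4 a summary.

## 2. Formalism

We take $N_c=N_f=3$, $C_F=4/3$, $g^2=4\pi\alpha_s$ and zero chemical potential. Define

$$f(p)=\frac{N(p)}{p^2},\qquad \nu=-\frac{d\ln f}{dp}\Big|_{p=k},\qquad n=k\nu,\qquad \lambda=\nu T .$$

Thus $n$ is the local power index, and $\lambda=1$ for a Boltzmann spectrum. We consider smooth spectra of power-law type that are flatter than the thermal one. Quarks of thermal energy are counted as part of the bath.

By the *steep limit* we mean $k/T\to\infty$ at fixed $0<\lambda<1$. In this limit $f(k+\omega)/f(k)\to e^{-\nu\omega}$, with corrections of order $1/n$.

### 2.1 Jet-photon rate

A quark of energy $p=k+\omega$ hits a thermal parton of energy $l$. It produces the photon and a parton of energy $l'=l+\omega$. Let $q$ be the three-momentum transfer, and put

$$Q^2=-t=q^2-\omega^2,\qquad A=p+k,\qquad B=l+l' .$$

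With the standard parametrization of phase space (see Ref. [10]), the tree-level rate per quark is

$$\frac{d\Gamma_{q\to\gamma}}{d\omega}=\frac{\alpha\alpha_se_q^2C_F}{2\pi p^2}\int dl\int_{|\omega|}^{\min(A,B)}\!dq\,
\Big\langle -S_C\Big(\frac st+\frac ts\Big)+S_A\Big(\frac ut+\frac tu\Big)\Big\rangle_\phi . \tag{3}$$

Here $S_C=n_B(l)[1-n_F(l')]$, $S_A=n_F(l)[1+n_B(l')]$, and

$$s=\frac{Q^2}{2q^2}\Big[AB+q^2-\cos\phi\,\sqrt{(A^2-q^2)(B^2-q^2)}\Big],\qquad u=-s-t .$$

Since $(AB\pm q^2)^2-(A^2-q^2)(B^2-q^2)=q^2(A\pm B)^2$, the azimuthal averages are

$$\Big\langle\frac{-s}{t}\Big\rangle=\frac{AB+q^2}{2q^2},\quad
\Big\langle\frac{u}{t}\Big\rangle=\frac{AB-q^2}{2q^2},\quad
\Big\langle\frac{-t}{s}\Big\rangle=\frac{q}{p+l},\quad
\Big\langle\frac{t}{u}\Big\rangle=\frac{q}{|k-l|}. \tag{4}$$

The region $B\ge A$, that is $l\ge k$, requires a bath particle harder than the photon and is exponentially suppressed. We drop it and integrate over $q$. With $l_<=\min(l,l')$,

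$$\mathcal L=\frac1{\pi^2T^2k}\int d\omega\,\frac{f(k+\omega)}{f(k)}\int dl\,
\Big\{(S_C+S_A)\frac{(2k+\omega)\,l_<}{|\omega|}+(S_C-S_A)\,l_<+2ll'\Big[\frac{S_C}{p+l}+\frac{S_A}{k-l}\Big]\Big\}. \tag{5}$$

**Steep limit.** Only the term $2k\,l_</|\omega|$ survives. Define

$$h(l)=n_B(l)+n_F(l)=2\sum_{j\ \rm odd}e^{-jl/T}.$$

Direct substitution gives $S_C+S_A=[1-n_F(\omega)]\,[h(l)+h(l')]$. Integrating the series term by term, we obtain

$$\mathcal L=\int\frac{d\omega}{2|\omega|}\,e^{-\nu\omega}\,[1-n_F(\omega)]\,\big[1+v(|\omega|/T)\big],\qquad
v(x)=\frac8{\pi^2}\sum_{j\ \rm odd}\frac{e^{-jx}}{j^2}. \tag{6}$$

Note that $v(0)=1$.

The divergence at $\omega=0$ is removed by screening. Choose $gT\ll\mu\ll W\ll T$. Exchanges with $Q<\mu$ transfer negligible energy, and their HTL rate is known to be $(\alpha e_q^2m^2/2k)\ln(\mu/m)$ [10,11].

For $Q>\mu$ the $q$ integral starts at $\sqrt{\omega^2+\mu^2}$, which replaces $|\omega|$ in the denominator of Eq. (6). The interval $|\omega|<W$ then gives $\ln(2W/\mu)$. The two pieces add up to $\ln(2W/m)$. At leading order, screening is therefore equivalent to excluding $|\omega|<m/2$. Combining the two signs of $\omega$,

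$$\mathcal L=\int_{m/2T}^\infty\frac{dx}{2x}\,[1+v(x)]\,K(x),\qquad K(x)=\frac{e^{-\lambda x}+e^{-(1-\lambda)x}}{1+e^{-x}}, \tag{7}$$

where terms vanishing with $m/T$ are to be dropped.

To evaluate the integral, let $G(a)=\ln[\Gamma_E(a/2)/\Gamma_E((a+1)/2)]$, where $\Gamma_E$ is Euler's gamma function. Then

$$\int_0^\infty\frac{dx}{x}\,e^{-ax}\tanh\frac x2=\ln\frac a2+2G(a).$$

Indeed, both sides vanish as $a\to\infty$, and both have the derivative $1/a-2\sum_{j\ge0}(-1)^j/(a+j)$. Writing $1/(1+e^{-x})=\frac12+\frac12\tanh(x/2)$, we find for $\epsilon\to0$

$$\int_\epsilon^\infty\frac{dx}{x}\,\frac{e^{-ax}}{1+e^{-x}}=G(a)-\tfrac12(\ln2\epsilon+\gamma_E). \tag{8}$$

Applying this to each term of Eq. (7) gives

$$\mathcal L=\ln\frac Tm+C(\lambda), \tag{9}$$

$$\boxed{\,C(\lambda)=-\gamma_E+\frac{G(\lambda)+G(1-\lambda)}2+\frac4{\pi^2}\sum_{j\ \rm odd}\frac{G(j+\lambda)+G(j+1-\lambda)}{j^2}\,} \tag{10}$$

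By Eq. (7), $C$ is convex and symmetric about $\lambda=\frac12$, where it is smallest. Since $G(a)+G(a+1)=\ln(2/a)$, its behavior as $\lambda\to0$ is

$$C(\lambda)\to-\tfrac12\ln\lambda+\ln2-\gamma_E-\frac\sigma2,\qquad
\sigma=\frac8{\pi^2}\sum_{j\ \rm odd}\frac{\ln j}{j^2}=-\frac{\zeta'(2)}{\zeta(2)}-\frac{\ln2}3 . \tag{11}$$

**First finite-energy correction.** The terms of relative order $T/k$ in the braces of Eq. (5) are $2lS_C$ for $\omega>0$ and $-2l'S_A$ for $\omega<0$. In the second case $S_A=e^{-|\omega|/T}n_B(l')[1-n_F(l)]$. Both are therefore expressed through

$$F(\lambda)=\int_0^\infty\! dx\,e^{-\lambda x}\int_0^\infty\!\frac{y\,dy}{(e^y-1)(1+e^{-x-y})}=\sum_{j\ge0}\frac{(-1)^j\,\psi'(j+1)}{j+\lambda},$$

where $\psi'$ is the trigamma function. The curvature of the spectrum inserts a factor $1+\frac12(\ln f)''\omega^2$ in Eq. (6). The correction to the photon energy spectrum is thus

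$$\delta_k\mathcal L=\frac{2T}{\pi^2k}\,[F(\lambda)-F(1-\lambda)]+\frac{T^2}2\,(\ln f)''\,C''(\lambda). \tag{12}$$

**Power law of fixed index.** Now let $f\propto p^{-n}$ with $n>2$ fixed and $k/T\to\infty$. Split the integral at $T\ll W\ll k/n$.

The part $\omega<W$ follows from Eqs. (9) and (11) by subtracting the tail $\int_W^\infty e^{-\nu\omega}d\omega/2\omega\simeq-\frac12(\ln\nu W+\gamma_E)$. It equals

$$\tfrac12\ln\frac{2WT}{m^2}+c_1,\qquad c_1=\tfrac12(\ln2-\gamma_E-\sigma)=-0.11149 .$$

For $\omega>W$ we may neglect $l$ against $\omega$ and $k$ in Eq. (5). With $z=k/p$ this part is

$$\int_0^{1-W/k}\!dz\,z^{n-2}\Big\{\frac13\Big[\frac1{1-z}+1-z\Big]+\frac16\Big[\frac z{1-z}+\frac{1-z}z\Big]\Big\}.$$

The scale $W$ cancels in the sum. In terms of the harmonic number $H_a=\psi(a+1)+\gamma_E$,

$$\mathcal L=\tfrac12\ln\frac{2kT}{m^2}+c_1-\frac12\Big[H_{n-2}-\frac1{3(n-2)}+\frac2{3n}\Big]. \tag{13}$$

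**Check against the thermal rate.** For $f\propto e^{-p/T}$, the symmetry $\lambda\leftrightarrow1-\lambda$ shows that $\omega>-W$ again gives $\frac12\ln(2WT/m^2)+c_1$. For $\omega<-W$ we keep only the $u/t$ term of annihilation. The $t/u$ term is counted when the antiquark plays the role of the jet. With $y=|\omega|/k$, Eq. (5) gives

$$\int_{W/k}^1dy\,\Big\{\frac16\Big(\frac1y+y\Big)+\frac{1-y}{3y}\Big\}=\tfrac12\ln\frac kW-\frac14 .$$

The total constant is $c_1-\frac14=-0.36149$, in agreement with Ref. [6]. So Eq. (2) is recovered when the quark spectrum is thermal.

**Correction of order $g$.** Apart from collinear bremsstrahlung, the $O(g)$ correction has a soft and a semi-collinear part. We take both from Ref. [11], with the occupation of the incoming quark replaced by $f$, as is done for jets in Ref. [10].

The soft part is the change of $m^2\ln(\mu/m)$ under $m^2\to m^2+\delta m^2$, where

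$$\delta m^2=-\frac{g^2C_FTm_D}{2\pi},\qquad m_D^2=\tfrac32g^2T^2 .$$

It adds $(\delta m^2/m^2)[\ln(\mu/m)-\frac12]$ to $\mathcal L$.

For $|\omega|\ll k$ and $m^2\ll\mu^2\ll m_DT$, the semi-collinear part is

$$\frac1{\pi m^2}\int d\omega\,e^{-\nu\omega}[1-n_F(\omega)]\int_{\mu^2}^\infty\frac{dp_\perp^2}{p_\perp^4}\,\delta\hat q(\Delta),\qquad \Delta=\frac{p_\perp^2}{2|\omega|}, \tag{14}$$

with

$$\begin{aligned}\delta\hat q(\Delta)&=g^2C_FT\!\int\!\frac{d^2q_\perp}{(2\pi)^2}\Big[\frac{m_D^2\,q_\perp^2}{(q_\perp^2+\Delta^2)(q_\perp^2+\Delta^2+m_D^2)}-\frac{m_D^2}{q_\perp^2+m_D^2}\Big]\\
&=-\frac{g^2C_FT}{4\pi}\Big[m_D^2\ln\Big(1+\frac{\Delta^2}{m_D^2}\Big)+\Delta^2\ln\Big(1+\frac{m_D^2}{\Delta^2}\Big)\Big].\end{aligned} \tag{15}$$

We change variables using $dp_\perp^2/p_\perp^4=d\Delta/(2|\omega|\Delta^2)$. At fixed $\Delta$, the $\omega$ integral is given by Eq. (8) with $\epsilon=\mu^2/2T\Delta$.

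The remaining measure $\delta\hat q\,d\Delta/\Delta^2$ has total weight $\pi\,\delta m^2$. It is invariant under $\Delta\to m_D^2/\Delta$, so the mean of $\ln\Delta$ is $\ln m_D$. Hence Eq. (14) equals

$$\frac{\delta m^2}{2m^2}\Big[\ln\frac{m_DT}{\mu^2}-\gamma_E+G(\lambda)+G(1-\lambda)\Big].$$

The cutoff cancels against the soft part, and we obtain

$$\delta_g\mathcal L=-\frac{m_D}{\pi T}\Big[\ln\frac{m_DT}{m^2}-1-\gamma_E+G(\lambda)+G(1-\lambda)\Big]. \tag{16}$$

In the rest of this section we work at leading order.

### 2.2 Kinetic equation: parton transverse momentum spectra

In the steep limit the quark spectrum obeys

$$\partial_\tau N(p)=\int d\omega\,w(\omega,\tau)\,[N(p+\omega)-N(p)],\qquad w=w_{\rm el}+w_{\rm rad},$$

with $w$ independent of $p$. Processes that change the identity of the jet are suppressed by $1/k$. As in the quenching-weight method [9,12], an exponential spectrum keeps its shape and decays at the rate

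$$\kappa=\int d\omega\,w(\omega)\,(1-e^{-\nu\omega})=\kappa_{\rm el}+\kappa_{\rm rad}. \tag{17}$$

The Fokker-Planck equation expands the bracket to second order, which fails for transfers $\omega\gtrsim k/n$. We do not expand it. Of the radiative loss we assume only that $\kappa_{\rm rad}\ge0$.

For gluon exchange at large $p$ one has $\langle s^2/t^2\rangle_\phi=p^2(3B^2-q^2)/2q^4$. Summing over the plasma partons,

$$\frac{dw_{\rm el}}{dq}=\frac{3\alpha_s^2C_F}{2\pi q^4}\int_{(q-\omega)/2}^\infty\! dl\,(3B^2-q^2)\,S_{\rm el},\qquad S_{\rm el}=[1+n_B(\omega)]\,[h(l)-h(l')]. \tag{18}$$

At fixed $l$, $\int_{|\omega|}^Bdq\,(3B^2-q^2)/q^4=4ll'/|\omega|^3$. For $x=\omega/T>0$ and $M^2=m_D^2/2$, the $l$ integral then gives

$$w_{\rm el}(\omega)=e^{x}\,w_{\rm el}(-\omega)=\frac{\alpha_sC_FM^2}{2\omega^2}\,\frac{U(x)}{1-e^{-x}},\qquad U=1-v+2\bar v,\qquad \bar v(x)=\frac1x\int_0^xv .$$

A closed form of this hard rate was first given in Ref. [9].

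Pairing $\omega$ with $-\omega$ turns the bracket of Eq. (17) into $(1-e^{-\lambda x})(1-e^{-(1-\lambda)x})$, which is positive. Exchanges with $Q<\mu$ therefore contribute $\lambda(1-\lambda)\hat q_L/2T^2$. Here $\hat q_L=2\alpha_sC_FTM^2\ln(\mu/M)$ is the HTL longitudinal diffusion coefficient [10].

For $Q>\mu$ and $|\omega|<W\ll T$, the logarithm $\ln(\mu/M)$ is supplemented by

$$\int_0^W\frac{\omega^2\,d\omega}{(\omega^2+\mu^2)^{3/2}}=\ln\frac{2W}\mu-1 .$$

Screening is thus equivalent to excluding $|\omega|<{\rm e}M/2$, with ${\rm e}=2.718\ldots$, and

$$\kappa_{\rm el}=\lambda(1-\lambda)\,\frac{\alpha_sC_FM^2}T\,\mathcal L_{\rm el},\qquad
\mathcal L_{\rm el}=\int_{{\rm e}M/2T}^\infty\frac{dx}{2x}\,UK_{\rm el}=\ln\frac TM+C_{\rm el}(\lambda), \tag{19}$$

where

$$K_{\rm el}=\frac{(1-e^{-\lambda x})(1-e^{-(1-\lambda)x})}{\lambda(1-\lambda)\,x\,(1-e^{-x})}.$$

Comparison with Eq. (7) gives

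$$C_{\rm el}-C=-1+\int_0^\infty\frac{dx}{2x}\,\big[UK_{\rm el}-(1+v)K\big]. \tag{20}$$

As $\lambda\to0$ two regions contribute. The region $x\sim1$ gives $1$, because $U-1-v=-2x\bar v'$. The region $y=\lambda x\sim1$ gives

$$\int_0^\infty\frac{dy}{2y}\Big[\frac{1-e^{-y}}y-e^{-y}\Big]=\frac12 .$$

Hence $C_{\rm el}-C\to\frac12$. The difference is continuous and symmetric under $\lambda\leftrightarrow1-\lambda$, so it is bounded on $(0,1)$. Since $M/m=3/2$, it follows that $\mathcal L/\mathcal L_{\rm el}\to1$ at weak coupling, uniformly in $\lambda$.

**Running coupling.** We adopt the prescription of Refs. [2,3,13] and evaluate $\alpha_s$ at the exchanged virtuality $Q$. This is a model for part of the higher orders, not a calculation of them. We apply it to conversion as well as to energy loss. Changing variables from $q$ to $Q$ in Eqs. (3) and (18),

$$\Gamma=\frac{2\pi\alpha e_q^2T^2}{3k}\,J_1,\qquad \kappa_{\rm el}=4\pi T\lambda(1-\lambda)\,J_2, \tag{21}$$

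$$J_1=\int_m^\infty\frac{dQ}Q\,\alpha_s(Q,T)\,\Phi(Q),\qquad J_2=\int_M^\infty\frac{dQ}Q\,\alpha_s^2(Q,T)\,\Phi_{\rm el}(Q).$$

With $q=\sqrt{\omega^2+Q^2}$ and $l>(q-\omega)/2$, the weights are

$$\begin{aligned}\Phi&=\frac{Q^2}{\pi^2T^2}\int\frac{d\omega}{q^3}\,e^{-\nu\omega}\int dl\,B\,(S_C+S_A),\\
\Phi_{\rm el}&=\frac{Q^2}{2\pi^2T\lambda(1-\lambda)}\int\frac{d\omega}{q^5}\,(1-e^{-\nu\omega})\int dl\,(3B^2-q^2)\,S_{\rm el}.\end{aligned} \tag{22}$$

Both are positive and tend to 1 as $Q\to0$. The lower limits $m$ and $M$ reproduce the HTL logarithms quoted above. At fixed weak coupling, therefore, $J_1=\alpha_s\mathcal L$ and $J_2=\alpha_s^2\mathcal L_{\rm el}$.

Both integrals converge without a kinematic upper limit. By the Cauchy-Schwarz inequality,

$$\lambda\omega+\tfrac12(q-\omega)\ge\sqrt{\lambda(1-\lambda)}\,Q .$$

So $\Phi$ falls like $\exp[-\sqrt{\lambda(1-\lambda)}\,Q/T]$, up to powers. The same estimate applies to the $e^{-\nu\omega}$ term of $\Phi_{\rm el}$. Its other term is the Coulomb scattering rate, which falls like $1/Q^2$.

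### 2.3 Space-time evolution

As in Refs. [2,3], the plasma expands longitudinally and boost-invariantly, without transverse flow. The temperature profile and the distribution of jet production points are arbitrary, provided that $\lambda<1$ everywhere.

A jet moves transversely in the local rest frame, so its energy there is its $p_T$. The photon's $p_T$ differs from $k$ by $O(Q^2/k)$, which vanishes in the steep limit.

Along a given path put $S(\tau)=\int_{\tau_i}^\tau\kappa\,d\tau'$. The quark spectrum is the initial one multiplied by $e^{-S}$, with $\nu$ unchanged. Equation (1) then gives, for each quark or antiquark flavor,

$$\frac{dN_\gamma}{d^2p_Tdy}=Y\,\frac{dN_q^{0}}{d^2p_Tdy},\qquad Y=\Big\langle\int_{\tau_i}^{\tau_f}d\tau\,\Gamma\,e^{-S}\Big\rangle . \tag{23}$$

The brackets denote the average over paths, and $\tau_f$ is the time at which the jet leaves the plasma. The nuclear modification factor of the quarks is $R_q=\langle e^{-S(\tau_f)}\rangle$.

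Let $r=\Gamma/\kappa$. Using $S$ as the integration variable, $Y=\langle\int dS\,r\,e^{-S}\rangle$, and hence

$$r_{\min}\,(1-R_q)\le Y\le r_{\max}\,(1-R_q). \tag{24}$$

Since $\kappa\ge\kappa_{\rm el}$, Eq. (21) and the identity $T/k\lambda=1/n$ give

$$\boxed{\,Y\le\frac{\alpha e_q^2}{6n}\,(1-R_q)\,\max_T\frac{J_1}{(1-\lambda)\,J_2}\,} \tag{25}$$

The maximum is over the temperatures that the jets encounter. At fixed coupling $J_1/J_2=\mathcal L/(\alpha_s\mathcal L_{\rm el})$. Equality holds for a uniform temperature and no radiative loss, so the coefficient cannot be lowered under our assumptions.

## 3. Results

All numbers below were evaluated by hand from the formulas above.

**Conversion rate.** In the steep limit,

$$\mathcal L_\delta-\mathcal L=\tfrac12\ln\frac{2k}T-0.361-C(\lambda).$$

This difference is independent of the coupling and grows without bound. The customary rate thus overestimates even the leading logarithm. It counts transfers up to $\omega\sim k$, although the falling spectrum suppresses all those above $k/n$.

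For a fixed power index, Eq. (13) gives $\mathcal L_\delta-\mathcal L=0.81$ at $n=6$ and $0.99$ at $n=8$. Values of the slope functions are:

| $\lambda$ | $C(\lambda)$ | $C_{\rm el}-C$ | $\mathcal L_{\rm el}-\mathcal L$ |
|---|---|---|---|
| $\to0$ | $-\frac12\ln\lambda-0.054$ | $1/2$ | 0.09 |
| $1/4$ or $3/4$ | 0.789 | 0.52 | 0.11 |
| $1/2$ | 0.647 | 0.52 | 0.11 |

As an example, take the RHIC quark spectrum of Ref. [3], $dN/d^2p_Tdy\propto(1+p_T/1.6\ {\rm GeV})^{-7.9}$. For $k=8$ GeV and $T=264$ MeV one has $n=7.6$ and $\lambda=1/4$. At $\alpha_s=0.3$, Eq. (2) gives $\mathcal L_\delta=1.58$. Equation (9) gives $0.68$, and the correction (12) adds $0.06$. The customary rate is too large by a factor of about 2.1, which is as large as the running-coupling effect of Ref. [2].

This factor compares two leading-order expressions. At $\alpha_s=0.3$ the correction (16) is negative and larger in magnitude than the leading term. In the thermal rate it is largely cancelled by the $O(g)$ correction to bremsstrahlung [11]. At realistic couplings it should be used only together with that correction.

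**Bound on the yield.** At weak coupling Eq. (25) becomes

$$Y\le\frac{\alpha e_q^2}{6\alpha_s}\,\frac{1-R_q}{n\,(1-nT_{\max}/p_T)}\,\Big[1+O\Big(\frac1{\ln(1/g)}\Big)\Big].$$

At the tabulated slopes the ratio $\mathcal L/\mathcal L_{\rm el}$ in the bracket is slightly below 1. For the spectrum above, with $T_{\max}=446$ MeV as in Ref. [2], the bound is about $4\times10^{-4}$ photons per $u$ quark removed from the 8 GeV bin. A larger or longer-lived plasma cannot raise this number, because the medium that converts a quark also degrades it elastically.

**Effect of the running coupling.** By Eq. (22), the coupling is sampled at $Q\lesssim T/\sqrt{\lambda(1-\lambda)}$. For small $\lambda$ this is $\sqrt{kT/n}$, rather than the kinematic limit $\sqrt{2kT}$ that enters the mean energy loss [3,13]. The jet energy affects the scale of $\alpha_s$ only through the slope of the spectrum.

Suppose that running multiplies $\Gamma$ by a constant $a$ and $\kappa$ by a constant $b\ge1$. Then $r\to(a/b)\,r$ and $R_q$ decreases. Equations (23) and (24) give

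$$\frac ab\,\frac{r_{\min}}{r_{\max}}\le\frac{Y_{\rm run}}{Y_{\rm fixed}}\le a . \tag{26}$$

For constant $r$ the depletion factor is at most $b/a$, and it reaches this value in an opaque medium.

If the coupling runs only in the drag and diffusion, as described in Ref. [2], then $a=1$ and the depletion can be as large as $b$. A uniform rescaling of the coupling in both $J_1$ and $J_2$ gives instead $b=a^2$ for elastic loss, and the depletion is at most $\sqrt b$. In either case the yield is linear in $a$, so a depletion factor computed with a fixed conversion vertex must be divided by $a$.

## 4. Summary

We have obtained the leading-order jet-photon conversion rate for a falling quark spectrum in closed form, Eqs. (9), (10) and (13), together with its first finite-energy correction and its non-collinear $O(g)$ correction. The same calculation reproduces the known constant for a thermal spectrum. For a RHIC jet spectrum it gives about half the customary rate. Existing calculations can include the effect by replacing $\mathcal L_\delta$ with $\ln(T/m)+C(\lambda)$.

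Conversion and elastic quenching are governed by nearly the same logarithm. This leads to the bound (25), which holds for any non-negative radiative quenching and any running-coupling profile.

The bound is derived at leading order, for steep spectra and without transverse flow. A comparison with measured photon spectra would also require bremsstrahlung and the other photon sources, and has not been attempted here.
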